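\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
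\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\par\nopagebreak\smallskip}

\begin{document}

\title{On the pointwise nature of instability in moduli theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that an open set of graded points of an algebraic stack singles out one filtration of every geometric point. We prove that these filtrations form a well-ordered weak $\Theta$-stratification if and only if a certain graph of ``flow lines'' has no infinite path. Semicontinuity, boundedness, and the extension of filtrations over valuation rings all become consequences. We use this to remove the rationality hypothesis from Halpern-Leistner's characterization of the numerical invariants that define a weak $\Theta$-stratification, with weights allowed in any ordered field. We also show that Harder--Narasimhan filtrations need only be extended along test configurations. An example shows that his monotonicity criterion, by contrast, fails without rationality.
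\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

In many moduli problems every unstable object has a canonical filtration. Constructing it concerns one object over one field. Showing that these filtrations stratify the moduli stack $\X$ appears to be a task of another kind, because it concerns families.

Halpern-Leistner \cite{HL} developed a general framework for the second task. A filtration of a point $x$ is a map $f$ from $\Theta=\bA^1/\Gm$ to $\X$ with $f(1)=x$. A numerical invariant $\mu$ assigns a value to each filtration, and a Harder--Narasimhan (HN) filtration of $x$ is one that attains the supremum $M(x)$ of these values. His main theorem \cite[Thm.~4.5.1]{HL} applies when $\mu$ is \emph{standard}, which is a form of strict quasi-concavity, and satisfies condition (R), which asks that maxima occur at rational points. It says that $\mu$ then defines a weak $\Theta$-stratification exactly when two conditions hold. One is a boundedness condition (B). The other is a specialization condition (S): over a discrete valuation ring (DVR), $M$ can only go up at the special point, and if it stays the same then the generic HN filtration extends.

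In this paper we improve that theorem in two directions. We replace the extension of filtrations over DVRs by a condition on single points, and we remove (R), which already fails for a general real line bundle. The model for the first improvement is classical.

\begin{ex}\label{ex:BB}
Let $\Gm$ act on a complete variety $X$, and filter each point of $X/\Gm$ by its limit as $t\to0$. If $X$ is normal and projective, the resulting pieces can be ordered so that they filter $X$ by closed subsets \cite{BB}. In general a cycle of orbits prevents this, as on a nodal cubic. For smooth $X$ with finitely many fixed points, cycles are the only obstruction \cite{GL}.
\end{ex}

Let $\X$ satisfy the hypotheses of \cite[Thm.~4.5.1]{HL}, recalled in \S\ref{S:context}. We allow the weights of filtrations and gradings to lie in $\Lambda$, which is $\bZ$ or any ordered field.

\begin{defn}\label{D:decomposition}
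A \emph{$\Theta$-decomposition} of $\X$ is an open substack $\Z$ of the stack of graded points such that every geometric point $x$ of $\X$ has exactly one filtration $f_x$ with $\gr(f_x)\in\Z$. A \emph{flow line} is a non-split filtration $g$ of a geometric point such that the opposite grading $-\gr(g)$ lies in $\Z$.
\end{defn}

For vector bundles on a curve, the existence of $\Z$ expresses that semistability is open and that HN filtrations exist uniquely. In Example~\ref{ex:BB}, $\Z$ is the fixed locus, and a flow line is a non-trivial orbit together with its limit as $t\to\infty$.

\begin{thmx}[Theorem~\ref{T:pointwise}]\label{T:A}
Let $\Z$ be a $\Theta$-decomposition, let $c$ be a locally constant function from $\Z$ to a totally ordered set $\Gamma$, and put $M(x)=c(\gr f_x)$. Then $(\Z,c)$ is a weak $\Theta$-stratification if and only if the following hold:
\begin{enumerate}[leftmargin=3.5em]
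\item[\textbf{(F)}] $M(g(1))<M(g(0))$ for every flow line $g$.
\item[\textbf{(Min)}] $M$ has a minimum on the closure of each point of $|\X|$.
\end{enumerate}
Condition \textup{(Min)} is automatic if $\Gamma$ is well-ordered or $\X$ is quasi-compact.
\end{thmx}

No properness, separatedness, or reductivity is assumed, and the characteristic is arbitrary. Theorem~\ref{T:A} yields a criterion for numerical invariants with no convexity hypothesis (Corollary~\ref{C:any_mu}). For standard invariants it gives the following.

\begin{thmx}[Theorem~\ref{T:main}]\label{T:B}
Let $\mu$ be a standard numerical invariant that is real-valued and continuous, and allow HN filtrations to have real weights. The following are equivalent:
\begin{enumerate}
\item $\mu$ defines a weak $\Theta$-stratification.
\item $\mu$ satisfies \textup{(S)} and \textup{(B)}.
\item $\mu$ satisfies \textup{(B)}, $M$ does not decrease under specialization, and
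\begin{enumerate}
\item[\textup{(S$_0$)}] if $g:\Theta_k\to\X$ is a filtration of a finite type geometric point and $M(g(0))=M(g(1))>0$, then each HN filtration of $g(1)$ has a limit along $g$.
\end{enumerate}
\end{enumerate}
The same holds for any $\Gamma$ and any ordered field of weights, provided that $\mu$ attains its maxima on simplices and is normalizable.
\end{thmx}

With rational weights, the equivalence of (1) and (2) is Halpern-Leistner's theorem, and (3) strengthens it even in that case. Theories with real and with non-archimedean weights are asked for in the closing remark of \cite[\S6.5]{HL}.

\subsection{Monotonicity and moduli spaces}
Under (R), strict $\Theta$-monotonicity implies (S) \cite[Thm.~5.2.3]{HL}. One might hope to delete (R) from that statement too, but Example~\ref{E:counter} shows that this is impossible, even for a quasi-compact stack. What is missing is exactly (S$_0$), and with it the intrinsic GIT theorem holds without (R) (Theorem~\ref{T:GIT}). On a quasi-compact $\Theta$-reductive stack, (S) is automatic (Proposition~\ref{P:reductive}). We do not know whether (B) can replace quasi-compactness in this last statement.

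\subsection{Foundations and method}
Filtrations with irrational weights, and the corresponding strata, were introduced by Odaka \cite{Od} and by Bu, Halpern-Leistner, Ib\'a\~nez N\'u\~nez and Kinjo \cite{BHIK}. Both papers prove semistable reduction for such a stratification once it is given. Proposition~\ref{P:constancy} is a local form of the constancy theorem of \cite{BHIK}, and the idea of using it to perturb real weights to integers is theirs. The description of a $\Theta$-stratification as an open set of filtrations that maps bijectively to $\X$, subject to further conditions, appears in \cite{AHL}.

The main new step is Proposition~\ref{P:dichotomy}, which extends filtrations from the \emph{special} fiber of a family. It says that either the filtration extends, or a modification of the family has a flow line as its special fiber. The modification is the one introduced by Langton \cite{La} and carried out in \cite[\S6]{AHLH} along a known $\Theta$-stratum. We have no stratum yet, and we use a flat slice in its place.

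\subsection{Summary of contents}
Section~\ref{S:filt} sets up weighted filtrations. Sections~\ref{S:strat} and~\ref{S:numerical} prove Theorems~\ref{T:A} and~\ref{T:B}. Section~\ref{S:GIT} treats $\Theta$-reductivity, monotonicity, and moduli spaces.

\subsection{Context}\label{S:context}
The base $B$ is a locally noetherian, quasi-separated algebraic stack. The morphism of algebraic stacks $\X\to B$ is quasi-separated and locally of finite type, with affine relative automorphism groups and separated relative inertia. All constructions are relative to $B$ and commute with base change, so in local arguments we take $B$ affine.

A geometric point is \emph{of finite type} if its field is the algebraic closure of a field of finite type over $B$. A DVR $R$ has fraction field $K$ and residue field $k$. Every DVR has an extension that is complete with algebraically closed residue field. Quotient stacks are written $U/T$.

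\section{Filtrations weighted by an ordered field}\label{S:filt}

In this section we construct the stacks of $\Lambda$-weighted graded and filtered points, and show that locally they agree with their integral versions. We then record two lemmas on pairs of filtrations.

\subsection{Recollections and charts}

Let $\Filt^n(\X)=\Map(\Theta^n,\X)$ and $\Grad^n(\X)=\Map(B\Gm^n,\X)$. We write $\gr(f)$ for the associated graded point of $f$. For a graded point $z$, we write $\bar z$ for the underlying point and $\sigma(z)$ for the split filtration of $\bar z$. We use the following facts.

\begin{enumerate}[label=(H\arabic*)]
\item These stacks again satisfy the hypotheses of \S\ref{S:context}, and are representable over $\X$ via $\ev_1:f\mapsto f(1)$ and $z\mapsto\bar z$. A filtration lies in an open substack as soon as $f(0)$ does. Both constructions preserve smooth morphisms \cite[1.1.2, 1.1.5, 1.1.13, 1.3.1]{HL}.
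\item\label{H:kernel} The kernel of $\Gm^n\to\Aut(\bar z)$ is locally constant on $\Grad^n(\X)$ \cite[1.3.9]{HL}.
\item\label{H:formal} Over a noetherian ring, maps $\Theta^n\to\X$ are equivalent to compatible systems of maps from the infinitesimal neighborhoods of $B\Gm^n\subset\Theta^n$ \cite[3.2.10]{HL}.
\item\label{H:chart} Each quasi-compact open $\X'\subset\X$ admits a smooth representable map $p:U/T\to\X'$, with $U$ affine and $T$ a split torus, that is surjective on $\Filt^n$ and $\Grad^n$ for all $n$ \cite[4.4.6]{HL}. We call $p$ a \emph{chart}.
\item\label{H:torus} Let a split torus act on a quasi-separated algebraic space, locally of finite type over a noetherian base. Its fixed locus is closed \cite[1.4.1]{HL}. Over an algebraically closed field, every point has an equivariant affine \'etale neighborhood \cite[Thm.~4.1]{AHR}.
\end{enumerate}

If the space in \ref{H:torus} is quasi-compact, then only finitely many subtori occur as the maximal torus of a stabilizer. This follows by noetherian induction: the torus attached to a point fixes the closure of that point, and the stabilizer has constant dimension on a dense open subset of the closure.

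Given a chart, we embed $U$ equivariantly as a closed subscheme of an affine space on which $T$ acts by $t\cdot(x_i)=(\chi_i(t)x_i)$. Since $p$ is representable, the stabilizer $T_u$ of a point $u$ injects into $\Aut(p(u))$.

\begin{lem}\label{L:lift}
Let $k$ be algebraically closed and $Q=(\Theta^n\times B\Gm^m)_k$. Every map $Q\to\X'$ lifts to the chart. Moreover, any lift over the closed point $B\Gm^{n+m}$ extends to a lift over $Q$.
\end{lem}

\begin{proof}
The closed point lifts by \ref{H:chart}. The obstructions to extending over its infinitesimal neighborhoods lie in groups $\Ext^1(\Omega_p,-)$. They vanish because $\Omega_p$ is a vector bundle and tori are linearly reductive. Now apply \ref{H:formal} to $\Grad^m(U/T)$ and $\Grad^m(\X')$.
\end{proof}

Such a lift is given by a homomorphism $\Gm^{n+m}\to T$ and a point of $U(k)$ that has a limit under the first $n$ factors and is fixed by the others.

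\subsection{Weighted graded and filtered points}

Let $\Lambda$ be $\bZ$ or an ordered field. A \emph{frame} is a submonoid $P\subset\Lambda_{\geq0}$ generated by finitely many $\bZ$-linearly independent elements.

Every finite subset of $\Lambda_{\geq0}$ lies in a frame. For $\bZ$ this is clear. For a field, let $L$ be the group generated by the subset, and subdivide its dual cone in $\Hom(L,\Lambda)$ into rational simplicial cones. The inclusion $L\subset\Lambda$ lies on no rational hyperplane, so it is interior to a cone of full dimension. The basis dual to that cone, divided by a suitable integer, generates the required frame.

For a finitely generated subgroup $L\subset\Lambda$, let $D(L)$ be the torus with character group $L$ and put $\Grad_L(\X)=\Map(BD(L),\X)$. For a frame $P$ that generates $L$, put $\Theta_P=\Spec\bZ[P]/D(L)\cong\Theta^n$ and $\Filt_P(\X)=\Map(\Theta_P,\X)$. As stacks on affine schemes, define
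\[
\Grad_\Lambda(\X)=\varinjlim_L\Grad_L(\X),\qquad \Filt_\Lambda(\X)=\varinjlim_P\Filt_P(\X).
\]
For $\Lambda=\bZ$ these are the usual $\Grad(\X)$ and $\Filt(\X)$, whose points we call \emph{integral}. The maps $\gr$, $\sigma$, $\ev_1$ and $z\mapsto-z$ pass to the limit, and positive elements of $\Lambda$ act by scaling. The fiber of $\ev_1$ over $\xi$ is denoted $\Flag(\xi)$.

A homomorphism $\nu:L\to\bZ$ is a cocharacter of $D(L)$. Restriction along it is written $z\mapsto z^\nu$, and $f\mapsto f^\nu$ when $\nu(P)\subset\bN$. We use $|_{\Z}$ to denote the preimage of $\Z$ under $\gr$.

\begin{prop}[Constancy, compare \cite{BHIK}]\label{P:constancy}
The maps $\Grad_L(\X)\to\Grad_\Lambda(\X)$ are open and closed immersions. For each quasi-compact open $\Z\subset\Grad_\Lambda(\X)$ there is a frame $P$, generating a group $L$ with $\Z\subset\Grad_L(\X)$, such that:
\begin{enumerate}
\item $\Filt_P(\X)|_\Z\to\Filt_\Lambda(\X)|_\Z$ is an isomorphism.
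\item If $\nu:L\to\bZ$ is positive on $P\setminus0$ and avoids finitely many proper subspaces, then $z\mapsto z^\nu$ identifies $\Z$ with an open substack $\Z^\nu\subset\Grad(\X)$. Moreover, $f\mapsto f^\nu$ is an isomorphism $\Filt_\Lambda(\X)|_\Z\cong\Filt(\X)|_{\Z^\nu}$ that commutes with $\ev_1$, $\gr$ and $\sigma$.
\end{enumerate}
In particular $\Grad_\Lambda(\X)$ and $\Filt_\Lambda(\X)$ are algebraic and locally of finite type, and $\ev_1$ is representable and quasi-separated.
\end{prop}

We call a cocharacter as in (2) \emph{admissible} for $\Z$.

\begin{proof}
Let $\bL$ be the cotangent complex of $\X$. Consider extensions of a map $q$ to $\X$ across a square-zero thickening with ideal $J$. Their automorphisms, isomorphism classes and obstruction are governed functorially by $\Ext^i(q^*\bL,J)$ for $i=-1,0,1$; see \cite{Ol} and \cite[\S3.4]{HL}. So a map of thickenings that induces isomorphisms on these three groups induces an equivalence on groupoids of extensions.

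\step{Step 1: Graded points.}
For $\Z$ open in $\Grad_L(\X)$, decompose the pullback of $\bL$ to $\Z\times BD(L)$ by weight. Let $\Phi\subset L$ be the set of weights whose summand has cohomology in some degree $\geq-1$. It is finite if $\Z$ is quasi-compact.

Let $\varphi:L\to L'$ be a map of lattices that kills no nonzero element of $\Phi$. Deformations of a graded point see only the weight zero summand, so $\Z\to\Grad_{L'}(\X)$ is \'etale. If $\varphi$ is injective, then $D(L')\to D(L)$ is faithfully flat and the map is also a monomorphism. Thus $\Grad_L(\X)\to\Grad_{L'}(\X)$ is an open immersion. Its image is closed by \ref{H:kernel}.

\step{Step 2: Filtered points.}
Now let $\Z$ be quasi-compact. Enlarging $L$, choose $P$ with $\Phi\subset P\cup-P$. Let $\varphi:P\to P'$ be either the inclusion into a larger frame, or a map $\nu:P\to\bN$ that is positive on $P\setminus0$. Fix $z\in\Z(A)$ with $A$ of finite type over $B$. We claim that extensions of $z$ over $\Theta_P$ are equivalent to extensions of its image over $\Theta_{P'}$.

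List $P'=\{0,m_1,m_2,\dots\}$ in order of total degree. Let $Q'_j\subset(\Theta_{P'})_A$ be the closed substack with monomial basis $\{0,m_1,\dots,m_j\}$. Let $Q_j\subset(\Theta_P)_A$ be the one whose basis is the preimage of this set. Both sequences are cofinal with the infinitesimal neighborhoods of the origin. Put $E^i_m=\Ext^i_A((z^*\bL)_m,A)$. At the $j$th thickening, the map of $\Ext$ groups is the inclusion
\[
\bigoplus_{m\in P,\ \varphi(m)=m_j}E^i_m\longrightarrow\bigoplus_{m\in L,\ \varphi(m)=m_j}E^i_m .
\]
For $i\leq1$, a nonzero term on the right has $m\in P\cup-P$. Since $\varphi(m)\in P'\setminus0$, we get $m\in P$. So the map is bijective, and the claim follows from \ref{H:formal}. This proves (1). It also proves (2), once the \'etale map $\Z\to\Grad(\X)$ is shown to be injective on geometric fibers over $\X$.

\step{Step 3: Injectivity.}
Take a chart whose image contains the points underlying $\Z$. By quasi-compactness there is a finite set of homomorphisms $\rho:D(L)\to T$ such that each point of $\Z$ comes from a $\rho$-fixed point of $U$ for one of them. Two gradings $z_1,z_2\in\Z$ of the same geometric point then give a pair $(\rho_1,\rho_2)$ and a point $w$ of the $(T\times T)$-space $U\times_\X U$.

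We have $z_1=z_2$ exactly when $(\rho_1,\rho_2)$ fixes $w$, and $z_1^\nu=z_2^\nu$ exactly when $(\rho_1,\rho_2)\circ\nu$ fixes $w$. There are finitely many stabilizer tori, so these conditions agree for $\nu$ outside finitely many proper subspaces.
\end{proof}

In a chart, a $\Lambda$-cocharacter is a homomorphism $\psi$ from the character group of $T$ to $\Lambda$. Let $U^\psi\subset U$ be cut out by the $x_i$ with $\psi(\chi_i)<0$. Then $\Filt_\Lambda(U/T)=\bigsqcup_\psi U^\psi/T$. So the filtrations of a geometric point $u$ form the rational polyhedral cone
\[
C(u)=\{\psi\mid\psi(\chi_i)\geq0\text{ whenever }x_i(u)\neq0\}.
\]
We write $(u,\psi)$ for the induced filtration of $p(u)$. Its associated graded point is $(u_\psi,\psi)$, where $u_\psi$ is obtained from $u$ by setting to zero the coordinates with $\psi(\chi_i)>0$. Every filtration in $\X'$ over an algebraically closed field has this form. In particular, a filtration whose associated grading is trivial is itself trivial.

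\subsection{Equivariant filtrations and limits}

In this subsection all points are defined over an algebraically closed field. The first lemma is a version of the perturbation theorem of \cite[\S3.5]{HL}.

\begin{lem}\label{L:equivariant}
Let $z\in\Grad_L(\X)$, let $f$ be a filtration with $\gr(f)=z$, and let $e\in\Flag(\bar z)$ be fixed by $D(L)$. Then in some chart
\[
z=(u,\lambda),\qquad e=(u,\varepsilon),\qquad f=(v,\lambda),\qquad v_\lambda=u.
\]
For all large $n\in\Lambda$, the pair $(v,n\lambda+\varepsilon)$ is a filtration of $f(1)$ with associated graded point $(u_\varepsilon,n\lambda+\varepsilon)$. The graded point $(u_\varepsilon,\lambda)$ lies in the connected component of $z$.
\end{lem}

\begin{proof}
Since $\ev_1$ is representable, $e$ is a map $\Theta_{P'}\times BD(L)\to\X$ for some frame $P'$. Lift it by Lemma~\ref{L:lift}, and then lift $f$ starting from the resulting lift of $z$. If $x_i(v)\neq0$, then either $\lambda(\chi_i)>0$, or $\lambda(\chi_i)=0$ and $\varepsilon(\chi_i)\geq0$. This gives the second claim. For the third, note that $u_\varepsilon$ lies in the closure of $T\cdot u$, which is fixed by $\lambda$.
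\end{proof}

\begin{defn}
Let $g:\Theta\to\X$ be an integral filtration and let $f\in\Flag(g(1))$. A \emph{limit of $f$ along $g$} is a point $h(0)\in\Flag(g(0))$, where $h:\Theta\to\Filt_\Lambda(\X)$ lifts $g$ and $h(1)=f$.
\end{defn}

Equivalently, $h$ is an equivariant section of $\Flag(g|_{\bA^1})\to\bA^1$ through $f$. A limit lies in the same component of $\Filt_\Lambda(\X)$ as $f$, and it is fixed by the action of $\Gm$ on $g(0)$.

\begin{lem}\label{L:limit}
Let $z$ be a graded point, and let $\nu$ be admissible for an open substack containing $z$ and $-z$. Let $g$ be a filtration with $\gr(g)=\pm z$. Suppose that $\sigma(z)$ is a limit of $f\in\Flag(g(1))$ along $g^\nu$. If $\gr(g)=z$, then $f=g$. If $\gr(g)=-z$, then $g$ is split.
\end{lem}

\begin{proof}
The map $h$ sends the closed point of $\Theta$, and hence all of $\Theta$, into the open substack where Proposition~\ref{P:constancy}(2) applies. So it gives a map $\Theta^2\to\X$ whose restrictions to $\Theta\times1$ and $1\times\Theta$ are $g^\nu$ and $f^\nu$. The origin maps to $\bar z$, where the two factors of $\Gm^2$ act by $\pm z^\nu$ and $z^\nu$.

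Lift this map to a chart. Since the chart is representable, $g^\nu=(u,\pm\psi)$ and $f^\nu=(u,\psi)$ for a single point $u$ and cocharacter $\psi$. In the first case $f^\nu=g^\nu$. In the second case $\pm\psi\in C(u)$, so $\psi$ fixes $u$ and $g^\nu$ is split. We conclude by Proposition~\ref{P:constancy}(2).
\end{proof}

\section{$\Theta$-stratifications}\label{S:strat}

In this section we prove Theorem~\ref{T:A}. Both halves of the valuative criterion for a stratum come from one result, which we establish first.

\subsection{Extending a filtration from the special fiber}

\begin{defn}
A graded point $z$ over an algebraically closed field $k$ is \emph{rigid} if $\Aut(\bar z)(k)$ fixes the point $\sigma(z)\in\Flag(\bar z)$.
\end{defn}

For a space with a $\Gm$-action and a fixed point $w_0$, the \emph{repelling set} of $w_0$ consists of the points that tend to $w_0$ as $t\to\infty$.

Let $z$ be integral and rigid. Every $a\in\Aut(\bar z)(k)$ extends to an automorphism of $\sigma(z)$, so it has a limit under conjugation as $t\to0$. In an affine scheme, a point with limits at both $0$ and $\infty$ is fixed. Therefore
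\begin{equation}\label{E:rigid}
\text{the repelling set of $1\in\Aut(\bar z)$ is $\{1\}$.}
\end{equation}

\begin{prop}\label{P:dichotomy}
Let $R$ be a complete DVR with algebraically closed residue field, let $\xi:\Spec R\to\X$, and let $f$ be a filtration of $\xi_k$ such that $z=\gr(f)$ is rigid. After a finite extension of $R$, one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f$ extends to a filtration of $\xi$.
\item There are a map $\xi':\Spec R\to\X$ with $\xi'_K\cong\xi_K$ and a non-split filtration $g$ of $\xi'_k$ with $\gr(g)\cong-z$.
\end{enumerate}
\end{prop}

The proof uses the elementary form of Langton's modification.

\begin{lem}\label{L:rescale}
Let $\Gm$ act on $\bA^N$ with weights $a_i$, and let $w$ be a point of $\bA^N$ over a DVR $R$. Suppose that $w_k$ has a limit $w_0$ as $t\to0$, and that $w_K$ has no such limit. After a finite extension of $R$, there is $\tau\in K^\times$ such that $\tau\cdot w$ is defined over $R$ and its special point is a point other than $w_0$ of the repelling set of $w_0$.
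\end{lem}

\begin{proof}
The number $m=\min_{a_i<0}\operatorname{val}(x_i(w))/|a_i|$ is positive and finite. Adjoin an element $\tau$ of valuation $m$. At the special point of $\tau\cdot w$, the coordinates of positive weight vanish, those of weight zero agree with $w_0$, and one of negative weight is nonzero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:dichotomy}]
We may take $B=\Spec R$. Applying Proposition~\ref{P:constancy} near $z$ and $-z$, we may also take $\Lambda=\bZ$. Write $f=(u,\psi)$ in a chart, put $u_0=u_\psi$, and let $\Gm$ act on $U$ through $\psi$. Let $q:U\to\X$ be the resulting smooth invariant map. Let $U^-\subset U_k$ be the repelling set of $u_0$. Each $y\in U^-$ gives a filtration $(y,-\psi)$ with associated graded point $-z$. Some of these are split, and we first cut them away.

\step{Step 1: Constructing a slice.}
Let $H$ be the fiber of $q$ over $\bar z$, with its projection $\pi:H\to U_k$. It is a smooth algebraic space over $k$, and $\Gm$ acts on it through $\psi$ and $z$. An equivariant map $A\to H$ consists of an equivariant map $A\to U_k$ and an isomorphism between the induced map $A/\Gm\to\X$ and the pullback of $z$. The fiber $\pi^{-1}(u_0)$ is $\Aut(\bar z)$ with the conjugation action. Let $h_0\in H$ be its identity element.

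By \ref{H:torus}, choose an equivariant affine \'etale neighborhood $(H',h_0)$ of $h_0$. By \ref{H:formal}, the repelling sets of $h_0$ in $H'$ and $H$ are in bijection; call this set $H^-$. Let $r$ be the number of negative weights on $T_{h_0}H$. By the Bia\l ynicki-Birula theorem \cite[1.4.5]{HL}, $\dim H^-=r$. The same theorem shows that the closed set $H^+\subset H'$ of points with a limit as $t\to0$ has codimension $r$ at $h_0$.

Suppose that $(y,-\psi)$ is split. Choose an isomorphism with $\sigma(-z)$ that is the identity on associated graded points. It lifts the orbit closure of $y$ equivariantly to $H$, with $u_0$ going to $h_0$. Hence
\begin{equation}\label{E:split}
\text{if $y\in U^-$ and $(y,-\psi)$ is split, then $y\in\Sigma:=\overline{\pi(H^-)}$.}
\end{equation}
The set $\Sigma$ is a weighted cone with vertex $u_0$ and dimension at most $r$. So there are weighted homogeneous polynomials $s_1,\dots,s_r$ in the coordinates of negative weight, without constant term, whose only common zero on $\Sigma$ is $u_0$. Lift them homogeneously to $R$, and let $U'\subset U$ be their zero scheme. It is $\Gm$-invariant and contains $u$ and $u_0$.

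\step{Step 2: The map $U'\to\X$ is flat at $u$.}
Let $W\subset H'$ be the zero scheme of the $s_i$. A point of $W\cap H^-$ maps to $\Sigma\cap U'=\{u_0\}$, so it corresponds to a point of the repelling set of $1\in\Aut(\bar z)$. By \eqref{E:rigid} we get $W\cap H^-=\{h_0\}$.

Suppose that a component of $W$ through $h_0$ were not contained in $H^+$. It would have a $k[\![s]\!]$-point with special point $h_0$ and generic point outside $H^+$. Lemma~\ref{L:rescale} would then produce a second point of $W\cap H^-$.

So $W$ has codimension at least $r$ at $h_0$. Hence $s_1,\dots,s_r$ is a regular sequence on the fiber of the smooth map $q$ at that point. By the slicing criterion for flatness, $U'\to\X$ is flat at $u_0$. The flat locus is open and $\Gm$-invariant, so it contains $u$.

\step{Step 3: Conclusion.}
By Step 2, $U'\times_\X\Spec R$ is flat over $R$ at the $k$-point determined by $u$. After a finite extension of $R$ it therefore has a section through this point. This is a lift $w\in U'(R)$ of $\xi$ with $w_k=u$.

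If $w_K$ has a limit as $t\to0$, then $w\in U^\psi(R)$, and $(w,\psi)$ extends $f$. Otherwise Lemma~\ref{L:rescale} gives $w'=\tau\cdot w\in U'(R)$ whose special point $y$ lies in $U^-\setminus\{u_0\}$. Since $y\in U'$, we have $y\notin\Sigma$, so $(y,-\psi)$ is non-split by \eqref{E:split}. Take $\xi'=q(w')$.
\end{proof}

\begin{cor}\label{C:separated}
Let $R$ and $\xi$ be as in Proposition~\ref{P:dichotomy}. If two filtrations $f_1,f_2$ of $\xi$ agree over $k$, and their associated graded point $z$ over $k$ is rigid, then $f_1=f_2$.
\end{cor}

\begin{proof}
Again take $B=\Spec R$ and $\Lambda=\bZ$. The stack $\Isom(f_1,f_2)$ over $\Theta_R$ has the form $I/\Gm$, where $I$ is a separated algebraic space of finite type over $\bA^1_R$. The identity of $\xi$ is an $R$-point $e$ of $I/\Gm$. The agreement over $k$ is a filtration of $e_k$, whose associated graded point is a fixed point $i_0\in I(k)$. This graded point is rigid, because its automorphism group is $\Gm$.

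The repelling set of $i_0$ in $I_k$ lies over $0\in\bA^1_k$. That fiber is $\Aut(\bar z)$, with $i_0$ as the identity, so the repelling set is $\{i_0\}$ by \eqref{E:rigid}. Thus case (b) of Proposition~\ref{P:dichotomy} cannot occur for $I/\Gm$. Case (a) extends $e$ to an isomorphism $f_1\cong f_2$ over an extension of $R$. So the two points of $\Flag(\xi)(R)$ become equal after a faithfully flat base change, and hence are equal.
\end{proof}

\subsection{A pointwise criterion}

Let $\Z\subset\Grad_\Lambda(\X)$ be a $\Theta$-decomposition and let $c:\Z\to\Gamma$ be locally constant. Put $\fS=\gr^{-1}(\Z)$ and $M(x)=c(\gr f_x)$. Write $\Z_\gamma$ and $\fS_\gamma$ for the loci where $c=\gamma$, and put $\X_{\leq\gamma}=\{M\leq\gamma\}$.

For $z\in\Z$, uniqueness gives $f_{\bar z}=\sigma(z)$. Hence $z$ is rigid and $M(\bar z)=c(z)$.

\begin{defn}
The pair $(\Z,c)$ is a \emph{weak $\Theta$-stratification} if, for every $\gamma$, the set $\X_{\leq\gamma}$ is open, $\Z_\gamma$ is closed in $\Grad_\Lambda(\X_{\leq\gamma})$, and $\ev_1:\fS_\gamma\to\X_{\leq\gamma}$ is finite and radicial.
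\end{defn}

For $\Lambda=\bZ$ this is the notion of \cite[2.1.2, 2.1.3]{HL}, with semistable points given their trivial filtration.

\begin{thm}\label{T:pointwise}
The pair $(\Z,c)$ is a weak $\Theta$-stratification if and only if it satisfies \textup{(F)} and \textup{(Min)}. Condition \textup{(Min)} holds if $\Gamma$ is well-ordered or $\X$ is quasi-compact.
\end{thm}

\begin{proof}
We begin with an observation that uses neither condition.

\step{Step 1: $\fS\to\X$ is quasi-compact, and $M$ is constructible.}
Let $V\to\X$ be a map from an affine scheme of finite type. The map $\fS_V\to V$ is bijective and locally of finite type. The images of the quasi-compact open subspaces of $\fS_V$ are constructible and cover $V$, so finitely many of them cover $V$. By injectivity, the corresponding subspaces cover $\fS_V$. It follows that $M$ takes finitely many values on $V$, on constructible sets. In particular (Min) holds when $\X$ is quasi-compact.

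In Steps 2 to 4 we assume (F) and (Min).

\step{Step 2: $M$ does not decrease under specialization.}
Let $y$ minimize $M$ on the closure of a point $x$. Choose $\xi:\Spec R\to\X$ realizing the specialization from $x$ to $y$, with $R$ complete and $k$ algebraically closed. Apply Proposition~\ref{P:dichotomy} to $f_y$.

In case (b), $g$ is a flow line, $g(1)$ lies in the closure of $x$, and (F) gives $M(g(1))<M(y)$. This contradicts the choice of $y$. So $f_y$ extends over $R$. The extension lies in the open substack $\fS_{M(y)}$, and therefore $M(x)=M(y)$. Together with Step 1, this shows that each $\X_{\leq\gamma}$ is open.

\step{Step 3: $\fS_\gamma\to\X_{\leq\gamma}$ is finite and radicial.}
This map is representable, quasi-separated, of finite type and universally injective. It suffices to prove that it is proper, which we check on DVRs, allowing extensions.

Let $\xi:\Spec R\to\X_{\leq\gamma}$ have $M(\xi_K)=\gamma$. By Step 2, the special point also has value $\gamma$ and minimizes $M$ on the closure of $\xi_K$. The argument of Step 2 then extends $f_{\xi_k}$ to an $R$-point of $\fS_\gamma$. By uniqueness its generic fiber is $f_{\xi_K}$. This proves the existence part of the criterion. Two $R$-points of $\fS_\gamma$ over $\xi$ have the same special fiber, so they are equal by Corollary~\ref{C:separated}.

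\step{Step 4: $\Z_\gamma$ is closed in $\Grad_\Lambda(\X_{\leq\gamma})$.}
Since $\Z_\gamma$ is open, it suffices to show that it is stable under specialization. Let $z$ be an $R$-point of $\Grad_L(\X_{\leq\gamma})$ with $z_K\in\Z_\gamma$. By Step 3, after extending $R$, the filtration $\sigma(z_K)$ extends to some $e\in\fS_\gamma(R)$ over $\bar z$.

The torus $D(L)_R$ acts on the separated $R$-space $\fS_\gamma\times_\X\Spec R$ and fixes $e_K$, so it fixes $e$. Thus $e(0)$ has two gradings, one induced by $z$ and one by $e$. They agree over $K$, so they agree over $R$ because the inertia is separated. In the notation of Lemma~\ref{L:equivariant}, applied to $z_k$ and $e_k$, this says that $\lambda=\varepsilon$. Hence $e_k=\sigma(z_k)$, and so $z_k\in\Z_\gamma$.

\step{Step 5: Necessity.}
In a weak $\Theta$-stratification, $M$ is minimal on the closure of $x$ at $x$ itself. This gives (Min).

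Let $g$ be a filtration with $z=-\gr(g)\in\Z_\gamma$. Since $\X_{\leq\gamma}$ is open, $M(g(1))\leq\gamma$. Suppose that equality holds, and choose $\nu$ as in Lemma~\ref{L:limit}. The pullback of $\fS_\gamma$ along $g^\nu|_{\bA^1}$ is finite over $\bA^1$. So the orbit of $f_{g(1)}$ extends to an equivariant section, whose value at $0$ must be $f_{\bar z}=\sigma(z)$. By Lemma~\ref{L:limit}, $g$ is split. This proves (F).
\end{proof}

Form the directed graph whose vertices are the connected components of $\Z$. For each flow line $g$, draw an arrow from the component of $-\gr(g)$ to the component of $\gr(f_{g(1)})$. A well-founded relation extends to a well-ordering, so the theorem has the following consequence.

\begin{cor}
The components of a $\Theta$-decomposition can be well-ordered so as to form a weak $\Theta$-stratification if and only if this graph has no infinite directed path. For quasi-compact $\X$, the condition is that it has no directed cycle.
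\end{cor}

\begin{ex}
Condition (Min) cannot be omitted. Let $Y$ be the toric surface, locally of finite type over a field, whose fan consists of the ray through $(1,0)$ and the cones $\langle(n,1),(n+1,1)\rangle$ for $n\in\bZ$, with their faces. Let $\Gm$ act through $(1,0)$. The fixed locus consists of a curve $D$ and of points $p_n$, one for each two-dimensional cone. Every point has a unique limit as $t\to0$, so the fixed locus is a $\Theta$-decomposition of $Y/\Gm$.

The only arrows are $p_{n-1}\to p_n$, so (F) holds for $c(p_n)=-n$ and $c(D)=0$. But $\{M\leq-1\}$ is non-empty and misses the generic point, so it is not open.
\end{ex}

As in \cite{BHIK}, one can often return to integral weights.

\begin{cor}\label{C:integral}
Let $(\Z,c)$ be a weak $\Theta$-stratification such that the connected components of $\Z$ are quasi-compact. Then there is a weak $\Theta$-stratification with integral weights and the same strata $\fS_\gamma\to\X$.
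\end{cor}

\begin{proof}
For each component $\Z_\alpha$, choose $\nu$ admissible for $\Z_\alpha\cup-\Z_\alpha$ and replace $\Z_\alpha$ by $\Z_\alpha^\nu$. By Proposition~\ref{P:constancy}, the result is a $\Theta$-decomposition with the same $\fS$, the same $M$, and the same flow lines. Apply Theorem~\ref{T:pointwise}.
\end{proof}

This applies whenever $\X$ is quasi-compact. In characteristic $0$ the resulting strata are closed immersions into $\X_{\leq\gamma}$, by \cite[2.1.9]{HL}.

\section{Construction of $\Theta$-stratifications}\label{S:numerical}

We now turn to numerical invariants. We first restate Theorem~\ref{T:pointwise} for them. We then show that, for a standard invariant, condition (S$_0$) supplies all of the pointwise hypotheses.

\subsection{Numerical invariants}

Let the weights lie in an ordered field $F$. Let $\Gamma$ be a totally ordered set with a marked element $0$, enlarged if necessary so that suprema exist.

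\begin{defn}
A \emph{numerical invariant} is a locally constant function $\mu:\Grad_F(\X)\to\Gamma$ that is invariant under positive scaling and vanishes on trivial gradings. Put $\mu(f)=\mu(\gr f)$, and let $M(x)\geq0$ be the supremum of $\mu$ on $\Flag(x)$. The point $x$ is \emph{unstable} if $M(x)>0$. In that case, an \emph{HN filtration} of $x$ is a filtration with $\mu(f)=M(x)$.
\end{defn}

Each homomorphism $\rho:\Gm^n\to\Aut(x)$ with finite kernel gives a function $\mu_\rho$ on $F^n\setminus0$. For $F=\bR$ this recovers the definition in the introduction of \cite{HL}, and restricting to $F=\bQ$ recovers the HN filtrations considered there. We say that $\mu$:
\begin{itemize}
\item is \emph{standard} if $\mu_\rho(a)$ and $\mu_\rho(-a)$ are never both positive, and
\[
\mu_\rho(a+b)>\min\{\mu_\rho(a),\mu_\rho(b)\}
\]
for linearly independent $a,b$ with $\mu_\rho(a)\geq0$ and $\mu_\rho(b)>0$ (see \cite[4.1.10]{HL});
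\item \emph{attains maxima} if $\mu_\rho$ has a maximum on $F^n_{\geq0}\setminus0$ whenever it takes a positive value there;
\item is \emph{normalizable} if $F_{>0}$ acts freely on the set of connected components of $\Grad_F(\X)$ on which $\mu>0$.
\end{itemize}
In the last case we choose one component in each orbit and call its points \emph{normalized}. We say that $\mu$ \emph{defines a weak $\Theta$-stratification} if there is a weak $\Theta$-stratification $(\Z,\mu)$ for which $\fS$ consists of the normalized HN filtrations and the trivial filtrations of semistable points.

\begin{lem}\label{L:cases}
In each of the following cases, $\mu$ attains maxima and is normalizable.
\begin{enumerate}
\item $F=\bQ$ and $\mu$ satisfies \textup{(R)}.
\item $F=\Gamma=\bR$, and $\mu$ is standard with every $\mu_\rho$ continuous.
\item $F=\Gamma$ is real closed and $\mu=\ell/\sqrt b$. Here $\ell$ and $b$ are locally constant $F$-valued functions on $\Grad_F(\X)$, each $\ell_\rho$ is linear, and each $b_\rho$ is a positive definite quadratic form.
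\end{enumerate}
\end{lem}

\begin{proof}
Maxima exist by (R) in case (1), and by the extreme value theorem in case (2). Case (3) uses its semialgebraic version.

Suppose that $\mu(z)>0$ and that $az$ lies in the component of $z$. In case (3), $b(z)=a^2b(z)$, so $a=1$. In general, let $L$ be the smallest group with $z\in\Grad_L(\X)$. By \ref{H:kernel}, $aL=L$. In case (1), $L$ is cyclic, so $a=1$.

In case (2), multiplication by $a$ on $L$ induces an automorphism $A$ of $\Hom(L,\bR)$ with determinant $\pm1$. It preserves the function $\mu_z$ attached to $z$, and $A\lambda=a\lambda$, where $\lambda$ is the inclusion $L\subset\bR$. The set $C=\{\mu_z\geq\mu(z)/2\}\cup\{0\}$ is a closed convex cone that contains no line and has $\lambda$ in its interior. The map $A/a$ preserves the compact convex body $C\cap(\lambda-C)$. So its determinant is $\pm1$, and $a=1$.
\end{proof}

\begin{cor}\label{C:any_mu}
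A normalizable numerical invariant, standard or not, defines a weak $\Theta$-stratification if and only if:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the sets $\{M\leq\gamma\}$ are open;
\item each unstable geometric point has exactly one normalized HN filtration $f$, and $M(f(0))=M(f(1))$; and
\item $M(g(1))<M(g(0))$ whenever $g$ is non-split and $\sigma(-\gr g)$ is an HN filtration.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\Z$ consist of the normalized $z$ with $M(\bar z)=\mu(z)$, together with the trivial gradings of semistable points. We always have $M(\bar z)\geq\mu(z)$, so $\Z$ is open by (a). If $\gr(f)\in\Z$, then $\mu(f)=M(f(0))\geq M(f(1))$, so $f$ is either an HN filtration or trivial. By (b), $\Z$ is a $\Theta$-decomposition. Now (a) gives (Min) and (c) gives (F). The converse follows from the definitions and the necessity of (F).
\end{proof}

\subsection{Main theorem without rationality}

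We consider the following conditions, together with (S$_0$) from Theorem~\ref{T:B}.
\begin{enumerate}[leftmargin=2.5em]
\item[\textbf{(S)}] For each DVR $R$ and $\xi:\Spec R\to\X$, one has $M(\xi_K)\leq M(\xi_k)$. If equality holds, then every HN filtration of $\xi_K$ extends to a filtration of $\xi$ after an extension of $R$.
\item[\textbf{(B)}] For each map $V\to\X$ from an affine scheme of finite type, there is a quasi-compact open $\X'\subset\X$ containing its image such that $M=M_{\X'}$ at the finite type points of $V$. Here $M_{\X'}$ is the supremum of $\mu$ over filtrations in $\X'$.
\end{enumerate}

\begin{thm}\label{T:main}
Let $\mu$ be a standard, normalizable numerical invariant that attains maxima. The following are equivalent:
\begin{enumerate}
\item $\mu$ defines a weak $\Theta$-stratification.
\item $\mu$ satisfies \textup{(S)} and \textup{(B)}.
\item $\mu$ satisfies \textup{(S$_0$)} and \textup{(B)}, and $M$ does not decrease under specialization.
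\end{enumerate}
\end{thm}

\begin{rem}
For continuous real $\mu$, the functions $M$ and $M_{\X'}$ can be computed from integral filtrations, because rational points are dense in $C(u)$. So condition (B) of \cite{HL} implies ours. Condition (S) is imposed in \cite{HL} only on DVRs essentially of finite type over $B$. These suffice for the second half of (S) in the proof below. They suffice for the first half whenever they detect all specializations, for instance if $B$ is Nagata.
\end{rem}

We prove the theorem after three lemmas.

\begin{lem}\label{L:existence}
If $\mu$ attains maxima and satisfies \textup{(B)}, then $M$ is constructible and every unstable geometric point has an HN filtration.
\end{lem}

\begin{proof}
Take a chart for a quasi-compact open $\X'$. Partition $U$ into finitely many connected locally closed sets $U_j$, on each of which the set of nonzero coordinates is constant. For $u\in U_j$, the cone $C(u)$ and the function $\psi\mapsto\mu(u,\psi)$ depend only on $j$. Subdividing $C(u)$ into rational simplicial cones shows that this function has a maximum $m_j\geq0$. Hence
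\[
M_{\X'}(x)=\max\{m_j\mid x\in p(U_j)\},
\]
so $M_{\X'}$ is constructible and the supremum defining it is attained.

Now let $V$ and $\X'$ be as in (B). For any larger quasi-compact open $\X''$, the constructible functions $M_{\X'}$ and $M_{\X''}$ agree at the finite type points of $V$, and so on all of $V$. Thus $M=M_{\X'}$ on $V$.
\end{proof}

\begin{lem}\label{L:S0}
Condition \textup{(S)} implies \textup{(S$_0$)}.
\end{lem}

\begin{proof}
Let $g$ be as in (S$_0$) and let $f$ be an HN filtration of $g(1)$. Apply (S) to the local ring of $\bA^1$ at $0$, over a finite type field of definition. It shows that the closure of $\Gm\cdot f$ in $\Flag(g|_{\bA^1})$ has a point over $0$.

Let $C$ be the reduced closure of the orbit in a quasi-compact invariant open subspace containing that point. It is irreducible of dimension $1$. Its fiber over $0$ is therefore finite and consists of fixed points. Take an equivariant affine \'etale neighborhood of one of them, and an irreducible component through the fixed point. This component is the closure of the orbit of a point $f'$ over $f$. Since it maps equivariantly to $\bA^1$, the fixed point is $\lim_{t\to0}t\cdot f'$. The orbit map of $f'$ thus extends to the required equivariant section.
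\end{proof}

\begin{lem}\label{L:unique}
Assume the hypotheses and condition \textup{(3)} of Theorem~\ref{T:main}. Then conditions \textup{(b)} and \textup{(c)} of Corollary~\ref{C:any_mu} hold at finite type geometric points.
\end{lem}

\begin{proof}
Let $f$ be a normalized HN filtration of such a point $x$, and put $z=\gr(f)$ and $\gamma=\mu(f)$. Choose $L$ as in Proposition~\ref{P:constancy} for a neighborhood of $\pm z$. Let $E\subset\Flag(\bar z)$ be the open and closed subspace of normalized HN filtrations of $\bar z$. It is non-empty by Lemma~\ref{L:existence}, and $D(L)$ acts on it.

\step{Step 1: $M(\bar z)=\gamma$, and $\sigma(z)$ is the only $D(L)$-fixed point of $E$.}
Apply (S$_0$) to the split filtrations $\sigma(z^\nu)$, as $\nu$ runs successively through a basis of cocharacters. Fixed loci are closed, so each orbit closure in $E$ contains a $D(L)$-fixed point.

Let $e$ be any fixed point of $E$, and use the notation of Lemma~\ref{L:equivariant}. On the cocharacters of the stabilizer of $u_\varepsilon$ we have $\mu(\lambda)=\gamma$ and $\mu(\varepsilon)=M(\bar z)\geq\gamma$. If $\lambda$ and $\varepsilon$ were linearly independent, then $(v,n\lambda+\varepsilon)$ would be a filtration of $x$ with $\mu>\gamma$, which is impossible. So $\varepsilon=a\lambda$. Here $a>0$ because $\mu$ is standard, and then $a=1$ because $e$ and $z$ are both normalized. Thus $e=\sigma(z)$ and $M(\bar z)=\gamma$.

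\step{Step 2: Passing to a cocharacter.}
Every orbit closure in $E$ contains $\sigma(z)$, so any invariant open neighborhood of $\sigma(z)$ contains $E$. Hence $E$ is quasi-compact and has finitely many stabilizer tori. We may therefore choose an admissible $\nu$ whose only fixed point in $E$ is $\sigma(z)$.

\step{Step 3: Conclusion.}
Let $g$ be any filtration with $\gr(g)=\pm z$ and $M(g(1))=\gamma$, and let $f'$ be a normalized HN filtration of $g(1)$. By (S$_0$), $f'$ has a limit along $g^\nu$. This limit is a $\nu$-fixed point of $E$, so it equals $\sigma(z)$. Thus Lemma~\ref{L:limit} applies.

Taking $g=f$ gives $f'=f$, which with Step 1 proves (b). For (c), rescale so that $z=-\gr(g)$ is normalized, and run the argument with $f=\sigma(z)$. By semicontinuity $M(g(1))\leq\gamma$, and equality would force $g$ to be split.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assume (1). Then (S) follows from the openness of $\X_{\leq\gamma}$ and the properness of $\fS_\gamma\to\X_{\leq\gamma}$. Condition (B) follows from the quasi-compactness of $\fS\to\X$. So (2) holds, and (2) implies (3) by Lemma~\ref{L:S0}.

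Assume (3). By Lemma~\ref{L:existence}, HN filtrations exist and the sets $\{M\leq\gamma\}$ are open. Let $\Z$ be the open substack from the proof of Corollary~\ref{C:any_mu}, and put $\fS=\gr^{-1}(\Z)$. The remaining conditions of that corollary say that three sets are empty:
\begin{itemize}
\item the normalized HN filtrations $f$ with $M(f(0))>M(f(1))$;
\item the complement of the diagonal in $\fS\times_\X\fS$;
\item the filtrations $g$ outside the image of $\sigma$ with $-\gr(g)\in\Z$ and $M(g(1))=M(g(0))$.
\end{itemize}
The diagonal and $\sigma$ are of finite type and $M$ is constructible, so each set is locally constructible. By Lemma~\ref{L:unique} none of them contains a finite type point. Hence they are empty.
\end{proof}

Theorem~\ref{T:B} follows from Theorem~\ref{T:main} and Lemma~\ref{L:cases}(2).

\section{Intrinsic geometric invariant theory without rationality}\label{S:GIT}

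In \cite[\S5]{HL}, condition (S) is deduced from $\Theta$-reductivity or from strict $\Theta$-monotonicity. Both are statements about integral filtrations. In this section we determine what they give for other weights.

\subsection{$\Theta$-reductive stacks}

In a $\Theta$-reductive stack, for any family over a DVR, every integral filtration of the generic fiber extends over the family.

\begin{prop}\label{P:reductive}
Let $\X$ be quasi-compact and $\Theta$-reductive. Then every standard, normalizable numerical invariant that attains maxima defines a weak $\Theta$-stratification. In particular this holds for every continuous real-valued standard numerical invariant.
\end{prop}

\begin{proof}
Condition (B) is trivial. For (S), fix $\xi:\Spec R\to\X$ and $f:\Theta^n_K\to\X$ with $f(1)=\xi_K$. For $w\in F^n_{\geq0}$, let $f^w$ be the induced filtration. Every filtration of $\xi_K$ has this form, so it suffices to show that each $f^w$ extends over some extension of $R$.

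Take $B=\Spec R$, a chart $U/T$ for $\X$, and a chart $U'/T'$ for the $\bar K$-stack $\cW=\Theta^n_{\bar K}\times_\X(U/T)$. Let $\nu\in\bN^n$. Then $f^\nu$ extends over $R$. Over a DVR $R'\subset\bar K$ extending $R$, this extension has the form $(u,\psi)$ with $u\in U(R')$. This gives a filtration of the point $(1,u_{\bar K})$ of $\cW$, which lifts to a filtration of a point $u'\in U'(\bar K)$.

Each element of $C(u')$ gives a pair $(w,\psi')$ with $f^w=(u_{\bar K},\psi')$. This filtration extends over $R'$, because $U^{\psi'}$ is closed. The weights $w$ obtained in this way form a rational polyhedral cone containing $\nu$. If $U'$ is partitioned as in the proof of Lemma~\ref{L:existence}, the cone depends only on the part that contains $u'$. So finitely many rational polyhedral cones of extendable weights cover $\bN^n$, and they therefore cover $F^n_{\geq0}$.
\end{proof}

\subsection{$\Theta$-monotone numerical invariants}

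We recall strict $\Theta$-monotonicity from \cite[5.2.1]{HL}. It concerns maps $\Theta_R\setminus0\to\X$ whose generic filtration is non-trivial and has $\mu\geq0$. Each such map must extend, with quasi-finite relative inertia, to an integral, proper, relatively Deligne--Mumford modification $\cW\to\Theta_R$ centered at $0$. Moreover, $\mu$ must increase strictly from $0$ to $\infty$ along each exceptional curve.

\begin{ex}\label{E:counter}
We construct a continuous, standard, strictly $\Theta$-monotone numerical invariant on a quasi-compact stack that does not define a weak $\Theta$-stratification, even with real weights.

Let $C$ be the complex nodal curve obtained from $\bP^1$ by identifying $0$ and $\infty$. Let $T=\Gm^2$ act through its first factor, and put $\X=C/T$. The filtrations of any point are indexed by the cocharacters of $T$. Define
\[
\mu(\psi)=\langle\lambda,\psi\rangle/|\psi|,\qquad\lambda=(1,\sqrt2).
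\]
Every point has HN filtration $\lambda$, so $M$ is constant. The cocharacter $-\lambda$ is a non-split filtration of a smooth point, so condition (c) of Corollary~\ref{C:any_mu} fails.

It remains to check strict monotonicity. A map $\Theta_R\setminus0\to\X$ is given by $\xi\in C(R)$ and $\psi=(a,b)\in\bZ^2$. It extends over $\Theta_R$ unless $\xi_K\in K^\times\subset C(K)$ and the valuation $v$ of $\xi_K$ satisfies $av<0$.

In that case, choose integers $d>0$ and $b'$. Let $\cW\to\Theta_R$ be the stacky weighted blowup of the origin in which a uniformizer has weight $d$ and $t$ has weight $1$. Let $E$ be the exceptional divisor. Let $D$ and $D'$ be the strict transforms of $\{t=0\}$ and of the special fiber; they are disjoint. The line bundles
\[
\cO(aD-dvE)\quad\text{and}\quad\cO(bD+b'E)
\]
define a $T$-torsor on $\cW$. As a rational section of the first, $\xi_K$ has divisor $aD+vD'$. Its zeros and poles do not meet, so we obtain an extension $\cW\to\bP^1/T\to\X$.

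The fixed point $0=E\cap D$ has cocharacter $\psi$, and the fixed point $\infty=E\cap D'$ has cocharacter $\psi'=(-dv,b')$. As $d$ and $b'$ vary, $\psi'$ runs through all rational directions whose first coordinate has the sign of $a$. Since $\lambda$ is irrational, $\mu$ has no maximum on this set of directions. So we can arrange that $\mu(\psi)<\mu(\psi')$.
\end{ex}

\subsection{Good moduli spaces}

Adding (S$_0$) restores the intrinsic GIT theorem \cite[5.5.10]{HL}. Strict $\mathsf S$-monotonicity is defined in \cite[5.5.7]{HL}. We write $\X^{\rm ss}=\{M=0\}$.

\begin{thm}\label{T:GIT}
Let $\mu$ be a continuous real-valued standard numerical invariant that is $\Theta$-monotone and satisfies \textup{(B)}.
\begin{enumerate}
\item $\mu$ defines a weak $\Theta$-stratification if and only if it satisfies \textup{(S$_0$)}.
\item Suppose that it does, that $\mu$ is strictly $\Theta$-monotone and strictly $\mathsf S$-monotone, and that $\mu(z)>0$ if and only if $\mu(-z)<0$. Suppose also that $B$ has characteristic $0$ and that the connected components of $\X^{\rm ss}$ are quasi-compact over $B$. Then $\X^{\rm ss}$ has a separated good moduli space relative to $B$.
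\item In the situation of \textup{(2)}, suppose that $\X\to B$ satisfies the existence part of the valuative criterion for properness, and that the values of $M$ on the closure of each point are well-ordered. Then the connected components of the moduli space are proper over $B$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Given $\xi$ over a DVR and an integral filtration of $\xi_K$ with $\mu\geq0$, monotonicity gives a filtration of $\xi_k$ with at least the same value \cite[proof of 5.2.3]{HL}. So $M$ does not decrease under specialization, and Theorem~\ref{T:main} applies.

(2) The proof of \cite[5.5.8]{HL} shows that $\X^{\rm ss}$ is $\Theta$-reductive and $\mathsf S$-complete. It uses the stratification only through the openness of $\X^{\rm ss}$ and the following statement \cite[5.5.12]{HL}: if $f$ is a non-trivial integral filtration of a semistable point with $\mu(f)=0$, then $f(0)$ is semistable.

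To verify this here, suppose that $f(0)$ is unstable. Its normalized HN filtration $e$ is unique, and hence fixed by $\Gm$. In Lemma~\ref{L:equivariant} we then have $\mu(\lambda)=0<\mu(\varepsilon)$. The sign condition makes $\lambda$ and $\varepsilon$ linearly independent. So $(v,n\lambda+\varepsilon)$ destabilizes $f(1)$, which is a contradiction. The moduli space now exists by \cite[Thm.~5.4]{AHLH}, as in \cite[5.5.10]{HL}.

(3) We need semistable reduction (compare \cite{AHLH,Od,BHIK}). Let $\xi_K$ be semistable. Among its models over complete extensions of $R$ with algebraically closed residue field, choose one that minimizes $M(\xi_k)$. Apply Proposition~\ref{P:dichotomy} to $f_{\xi_k}$. By (F), case (b) contradicts minimality. In case (a) we get $M(\xi_k)=M(\xi_K)=0$. So the components of $\X^{\rm ss}$, and therefore those of its moduli space, are universally closed over $B$.
\end{proof}

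\end{document}
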